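\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\X{\mathfrak{X}}
\newcommand\Rep{\mathcal{R}}
\newcommand\A{\mathcal{A}}
\newcommand\G{\mathcal{G}}
\newcommand\kk{\mathfrak{k}}
\newcommand\hh{\mathfrak{h}}
\newcommand\mm{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title[Mapping class groups and flat Euclidean bundles]{Ergodic components of mapping class group actions on moduli spaces of flat Euclidean bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

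\begin{abstract}
Let $S$ be a closed oriented surface of genus $g$. We find the ergodic components of the mapping class group acting on representations of $\pi_1(S)$ into $\Isom^+(\R^n)$. For $n=2$ and $g\geq 2$ they are the level sets of the volume, which settles the Euclidean case left open by Ghazouani. For $n\geq 3$ and $g\geq 3$ the only invariant is the second Stiefel--Whitney class. More generally we treat the groups $K\ltimes V$, with $K$ compact and connected, by proving ergodicity on bundles of projective frames of twisted cohomology. In particular, for $g\geq3$ and $K$ simple, the mapping class group is ergodic on the symplectic frame bundle of each component of the $K$-character variety. This strengthens the theorems of Goldman and Pickrell--Xia.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq 2$, with fundamental group $\pi$ and mapping class group $\Gamma$. For every Lie group $G$, the group $\Gamma$ acts on $\X(G)=\Hom(\pi,G)/G$. A basic problem, surveyed in \cite{goldman06}, is to find the ergodic components of this action.

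When $G$ is compact and connected, they are the connected components. This is due to Goldman \cite{goldman97} for $\SU(2)$ and to Pickrell and Xia \cite{picxia} in general. For $\mathrm{PSL}(2,\R)$ see \cite{marwol,lin,wan}. In \cite{ghazouani} Ghazouani proved ergodicity for the affine group of $\C$. He observed that it fails for the subgroup $\Isom^+(\R^2)$, because a Euclidean representation has an invariant \emph{volume}. This left open whether the volume is the only invariant. We answer this question, and the corresponding one in every dimension.

Let $K$ be a compact connected Lie group, let $V$ be a finite-dimensional real representation of $K$ with $V^K=0$, and put $G=K\ltimes V$. A homomorphism $\pi\to G$ consists of a linear part $\rho\in\Hom(\pi,K)$ and a cocycle $u\in Z^1(\pi;V_\rho)$. It has two evident invariants. The \emph{type} $\tau$ is the connected component of $\Hom(\pi,K)$ containing $\rho$. The \emph{volume} is the linear form
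$$\Omega:(\Lambda^2V^*)^K\longrightarrow\R,\qquad \Omega(\beta)=\int_S\beta(u\cup u).$$
We call $(\rho,u)$ \emph{regular} if the centralizer of $\rho$ is the center of $K$, if $\rho$ fixes no nonzero vector of $V$, and if $(\rho,u)$ is not conjugate into $K\ltimes V'$ for a proper subrepresentation $V'$. Every representation with dense image is regular. The regular representations of given type and volume form a manifold. Let $\X_{\tau,\Omega}(G)$ be its image in $\X(G)$, with the image of the Lebesgue measure class.

\begin{theorem}\label{thm:euclid}
Let $G=\Isom^+(\R^n)$.
\begin{enumerate}
\item If $n=2$ and $g\geq2$, then for every real number $v$, including $0$, the group $\Gamma$ acts ergodically on the classes of non-abelian representations of volume $v$.
\item If $n\geq3$ and $g\geq3$, then $\Gamma$ acts ergodically on the classes of regular representations with given second Stiefel--Whitney class.
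\end{enumerate}
\end{theorem}

For the general statement, write $V=\bigoplus V_i^{m_i}$ with the $V_i$ irreducible and pairwise non-isomorphic. Let $D_i=\End_K(V_i)$, which is $\R$, $\C$ or $\mathbb H$, and let $d_i=\dim_{D_i}V_i$.

\begin{theorem}\label{thm:general}
Let $g\geq3$, and suppose that $m_i<(g-1)d_i$ for all $i$. Then for every type $\tau$ and every volume $\Omega$, the space $\X_{\tau,\Omega}(K\ltimes V)$ is nonempty and $\Gamma$ acts ergodically on it.
\end{theorem}

The hypothesis on the $m_i$ always holds when $V$ is multiplicity free. Thus genus three suffices for every $K$ and every nontrivial irreducible $V$, however large.

Both theorems come from a statement about frames. The space $H^1(\pi;V_{i,\rho})$ carries a skew-Hermitian form over $D_i$. The frames of these spaces form a principal bundle $P$ over an open set of full measure in a component of $\Hom(\pi,K)$. Its structure group $H$ is a product of classical groups. Let $\A$ be the group of orientation-preserving automorphisms of $\pi$.

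\begin{theorem}\label{thm:frames}
Suppose that $g\geq3$, or that $g=2$ and $(K,V)=(\SO(2),\R^2)$. Then every measurable function on $P$ which is invariant under $\A\times K$ is invariant under $[H,H]$ almost everywhere.
\end{theorem}

\begin{remark}
Let $K$ be simple and let $V$ be its Lie algebra. Then $P/K$ is the symplectic frame bundle of the main stratum of a component of $\X(K)$, and $H=[H,H]$. So for $g\geq3$ the group $\Gamma$ is ergodic on this frame bundle, and hence on the tangent bundle. Both spaces have infinite invariant measure.
\end{remark}

\begin{remark}
Theorem \ref{thm:frames} is false for the trivial representation, since $\Gamma$ preserves the lattice $H^1(S;\mathbb Z)$. Our proof does not cover non-abelian $K$ in genus two.
\end{remark}

\begin{remark}
Several ideas used below have earlier sources. Commutators of analytic maps close to the identity were studied by Ghys \cite{ghys}, following Zassenhaus. Loray and Rebelo \cite{lorreb} used them to produce flows and to prove ergodicity, and Rebelo and Roeder \cite{rebroe} applied them to character varieties. Funar and March\'e \cite{funmar} proved an ergodic theorem by a local analysis at a degenerate representation. For $K=\SO(2)$, the Hermitian form and the action on twisted cohomology appear in \cite{veech,looijenga,ghazouani}. The method of \cite{lorreb} needs a contraction in the pseudogroup. Our maps preserve volume, so we rescale the chart instead, and then blow up at a Lebesgue point.
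\end{remark}

\subsection*{Summary}
Section \ref{sec:prelim} introduces the frame bundle and local coordinates on it. In Section \ref{sec:criterion} we prove a local criterion: a function on the frame bundle is constant along the fibers if it is preserved by maps close enough to small affine maps in all directions.

In Section \ref{sec:handle} we consider a representation which is trivial on one handle of $S$. Sliding a foot of this handle along a loop of length $n$ distorts the coordinates only polynomially in $n$, while the holonomy of the loop can be prescribed to superpolynomial precision. In Section \ref{sec:limits} we deduce that rescaled mapping classes approximate all the affine maps required by the criterion. The theorems are proved in Section \ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Representations into compact groups}
Let $\kk$ be the Lie algebra of $K$, and let $\kk'=[\kk,\kk]=\kk_1\oplus\dots\oplus\kk_p$ be the sum of its simple ideals. The components of $\Hom(\pi,K)$ are indexed by $\pi_1([K,K])$. The invariant is obtained by lifting the generators to the universal cover of $K$ and evaluating the surface relator \cite{holiu}. We use the following theorem.

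\begin{proposition}[Pickrell--Xia \cite{picxia}]\label{prop:px}
For $g\geq2$, the group $\Gamma$ acts ergodically on each component of $\X(K)$, with respect to the Lebesgue measure class.
\end{proposition}

Until Section \ref{sec:vectors} we take $V=V_1\oplus\dots\oplus V_q$ to be multiplicity free. We also assume that $V_j=\kk_j$ for $j\leq p$. Adding these representations to the list only strengthens Theorem \ref{thm:frames}, because the old frame bundle is a quotient of the new one.

Fix a type. Let $\Rep$ be the set of $\rho$ of this type which have centralizer $Z(K)$ and fix no nonzero vector of $V$. It is open and invariant, and both $\Rep$ and $M=\Rep/K$ are real-analytic manifolds \cite{goldman84}. We exhibit a point of $\Rep$ in Section \ref{sec:handle}, so $\Rep$ has full measure in its component by Proposition \ref{prop:px}.

\subsection{Twisted cohomology and its frames}
For $\rho\in\Rep$ put
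$$E_\rho=H^1(\pi;V_\rho)=\bigoplus E_{i,\rho}.$$
Since $H^0$ and $H^2$ vanish, $E_{i,\rho}$ has dimension $2n_i$ over $D_i$, where $n_i=(g-1)d_i$. We say that a map is \emph{$D$-linear} if it is a direct sum of $D_i$-linear maps.

Fix an invariant inner product on $V$. The cup product gives a symplectic form $\omega$ on $E_\rho$. On $E_{i,\rho}$ it is the real part of a nondegenerate skew-Hermitian form over $D_i$, of Witt index $n_i$. For $D_i=\R$ or $\mathbb H$ the index is forced by the dimension. For $D_i=\C$ it is given by the Hodge decomposition and the Riemann--Roch theorem. The isometry group $H_i$ is therefore $\Sp(2n_i,\R)$, $\mathrm U(n_i,n_i)$ or $\SO^*(4n_i)$. In the cases of Theorem \ref{thm:frames}, it is connected, its center is compact and its derived Lie algebra is simple.

Fix $\rho_1\in\Rep$ with dense image, to be chosen later, and put $E=E_{\rho_1}$. Let $P\to\Rep$ be the bundle of $D$-linear symplectic isomorphisms $E\to E_\rho$. The group $H=\prod H_i$ acts on the right, and this commutes with the action of $\A\times K$. The center of $K$ acts through the center $Z(H)$. Hence
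$$Q=(P/Z(H))/K\longrightarrow M$$
is a principal bundle with connected semisimple structure group $L=H/Z(H)$, on which $\Gamma$ acts. Most of the paper is devoted to the following statement.

\begin{proposition}\label{prop:Q}
In the cases of Theorem \ref{thm:frames}, $\Gamma$ acts ergodically on $Q$.
\end{proposition}

\subsection{Local coordinates}\label{sec:coordinates}
Let $K_j$ be the adjoint group of $\kk_j$. The equivariant map
$$M\longrightarrow\Hom(\pi,K/[K,K])\times\X(K_1)\times\dots\times\X(K_p)$$
is a local diffeomorphism at $[\rho_1]$, as its differential is the identity of $H^1(\pi;\kk)$. Near the image of $\rho_1$, the space $\X(K_j)$ is an analytic symplectic manifold with tangent spaces $(E_{j,\rho},\omega)$ \cite{goldman84}. Choose a chart $t$ on the first factor, and analytic Darboux charts tangent to the identity on the others. We obtain coordinates $(t,z)$ centered at $[\rho_1]$, with
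$$z\in W=H^1(\pi;\kk'_{\rho_1})=E_1\oplus\dots\oplus E_p .$$

Write $L=L_1\times L_2$, where $L_1$ collects the first $p$ factors. We regard $L_2$ as a group of matrices by its adjoint representation. Trivialize the first part of $Q$ by the coordinate frames, and the second by any analytic section equal to the identity frame at $[\rho_1]$.

The Torelli group is the kernel of the action of $\Gamma$ on $H_1(S;\mathbb Z)$. Its elements preserve $t$. Wherever such an element maps the chart to itself, it has the form
\begin{equation}\label{eq:local}
(t,z,h_1,h_2)\longmapsto\bigl(t,\ \varphi(z),\ D\varphi(z)h_1,\ c(t,z)h_2\bigr),
\end{equation}
with $D\varphi(z)\in H_1\times\dots\times H_p$ and $c(t,z)\in L_2$. The pairs $(\varphi,c)$ with $\varphi$ affine and $c$ constant form the connected group
$$\mathbb G=\bigl((H_1\times\dots\times H_p)\ltimes W\bigr)\times L_2 .$$
It is a quotient of $H\ltimes W$, and its Lie algebra $\mm$ satisfies $[\mm,\mm]=\mm$.

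\section{A local criterion}\label{sec:criterion}

In this section the parameter $t$ is fixed and omitted.

\subsection{Maps close to the identity}
Let $B_R$ be the ball of radius $R$ in $W\otimes\C$, and let $\|\cdot\|_R$ be the supremum norm on it. An \emph{admissible pair} is a pair $\Phi=(\varphi,c)$ of holomorphic maps on a ball such that, for real $z$, we have $\varphi(z)\in W$, $D\varphi(z)\in H_1\times\dots\times H_p$ and $c(z)\in L_2$. By \eqref{eq:local} it defines a local transformation $\widehat\Phi$ of $W\times L$, which preserves the product of Lebesgue and Haar measure. We say that $\Phi$ \emph{preserves} $f\in L^\infty(W\times L)$ if $f\circ\widehat\Phi=f$ on the domain of $\widehat\Phi$.

Pairs are composed by $(\varphi,c)(\varphi',c')=(\varphi\circ\varphi',(c\circ\varphi')c')$. We write $\Phi-1=(\varphi-\mathrm{id},c-I)$ and call such a pair of functions a \emph{field}. Fields have the bracket
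$$[(v,e),(v',e')]=(Dv\cdot v'-Dv'\cdot v,\ De\cdot v'-De'\cdot v+ee'-e'e),$$
and $\mm$ is a Lie algebra of fields.

Suppose that $\sum_k\|\Phi_k-1\|_R\leq\varepsilon$, and let $R'<R$. For $\varepsilon$ small, Taylor's formula and Cauchy's estimates give, on $B_{R'}$,
\begin{align}
\prod\nolimits_k\Phi_k^{\pm1}-1&=\sum\nolimits_k\pm(\Phi_k-1)+O(\varepsilon^2),\label{eq:product}\\
\Phi_1\Phi_2\Phi_1^{-1}\Phi_2^{-1}-1&=[\Phi_1-1,\Phi_2-1]+O(\varepsilon^3).\label{eq:commutator}
\end{align}
The constants depend on $R$ and $R'$, but not on the number of factors.

\subsection{Rescaling}
Fix a basis $X_1,\dots,X_m$ of $\mm$ and a small number $\eta>0$. We say that $f$ has property $(\mathrm P_\delta)$ if it is preserved by admissible pairs $\Phi_1,\dots,\Phi_m$ on $B_1$ such that
$$\|\Phi_i-1-\delta X_i\|_1\leq\eta\delta .$$

\begin{lemma}\label{lem:rescale}
If $\eta$ is small enough, there are $\lambda\geq4$ and $\delta_0>0$ with the following property. Suppose that $f$ has $(\mathrm P_\delta)$ with $\delta\leq\delta_0$, and let $z_0\in W$ with $|z_0|<1/4$. Then $(z,h)\mapsto f(z_0+z/\lambda,h)$ has $(\mathrm P_{\delta/2})$.
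\end{lemma}

\begin{proof}
Assume $\delta\leq\eta$. The implied constants below do not depend on $\eta$, $\lambda$, $\delta$ or $z_0$.

The change of chart transforms $\Phi-1$ by the linear operator
$$T(v,e)(z)=\bigl(\lambda v(z_0+z/\lambda),\ e(z_0+z/\lambda)\bigr).$$
Define the affine part of a field $Y=(v,e)$ by
$$JY=\bigl(v(z_0)+Dv(z_0)(z-z_0),\ e(z_0)\bigr).$$
The operator $T$ maps $\mm$ onto itself, and $T^{-1}$ has norm $O(1)$ on $\mm$. Moreover
\begin{equation}\label{eq:T}
\|TY\|_1\leq\lambda\|Y\|_{1/2},\qquad \|TY\|_1=O(\lambda^{-1})\|Y\|_{1/2}\ \text{ if }JY=0 .
\end{equation}

Since $\mm$ is perfect, some of the brackets $[X_i,X_j]$ form a basis $X'_1,\dots,X'_m$. Let $\Psi_1,\dots,\Psi_m$ be the corresponding commutators of the $\Phi_i$, and put $Y_k=\delta^{-2}(\Psi_k-1)$. By \eqref{eq:commutator}, we have $Y_k=X'_k+O(\eta)$ on $B_{3/4}$. Hence $N_k=Y_k-JY_k$ satisfies $JN_k=0$ and $N_k=O(\eta)$.

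As $\Psi_k$ is admissible, $1+\delta^2JY_k$ belongs to $\mathbb G$. So $JY_k=X''_k+O(\delta^2)$ for some $X''_k\in\mm$, and $X_k''=X'_k+O(\eta)$. For small $\eta$ we can therefore write
$$T^{-1}X_i=\sum_k\alpha_{ik}X''_k,\qquad \alpha_{ik}=O(1).$$
Let $\nu_{ik}$ be an integer nearest to $\alpha_{ik}/(2\delta)$, and put $\Phi'_i=\prod_k\Psi_k^{\nu_{ik}}$. This pair preserves $f$. It is a product of $O(1/\delta)$ factors of size $O(\delta^2)$, so \eqref{eq:product} gives
$$\Phi_i'-1=\frac\delta2\Bigl(T^{-1}X_i+\sum_k\alpha_{ik}N_k\Bigr)+O(\delta^2)\quad\text{on }B_{1/2}.$$
By \eqref{eq:T},
$$\Bigl\|T(\Phi'_i-1)-\frac\delta2X_i\Bigr\|_1=O(\eta\delta/\lambda)+O(\lambda\delta^2).$$
This is at most $\eta\delta/2$ if we first take $\lambda$ large and then $\delta_0$ small.
\end{proof}

\subsection{Blowing up at a Lebesgue point}

\begin{proposition}\label{prop:criterion}
Let $\eta$ be small enough, and suppose that $f$ has $(\mathrm P_\delta)$ for some $\delta\leq\delta_0$. Then for almost every $z_0\in W$ with $|z_0|<1/4$, the function $f(z_0,\cdot)$ is constant almost everywhere on $L$.
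\end{proposition}

\begin{proof}
Put $f_n(z,h)=f(z_0+\lambda^{-n}z,h)$ and $f_\infty(z,h)=f(z_0,h)$. By the vector-valued Lebesgue differentiation theorem, $f_n\to f_\infty$ in $L^1_{\rm loc}$ for almost every $z_0$. Fix such a point.

Apply Lemma \ref{lem:rescale} once at $z_0$ and then repeatedly at the origin. We find that $f_n$ has $(\mathrm P_{\delta_n})$, where $\delta_n=2^{-n}\delta$. Let $\Phi_{i,n}$ be the corresponding pairs. By Montel's theorem, along a subsequence the fields $(\Phi_{i,n}-1)/\delta_n$ converge to fields $(v_i,e_i)$ within $\eta$ of $X_i$.

For a smooth function $\psi$ compactly supported over the real ball of radius $1/2$, invariance of $f_n$ and of the measure gives
$$\int f_n\,\frac{\psi\circ\widehat\Phi_{i,n}-\psi}{\delta_n}=0 .$$
Let $n\to\infty$. We find that $f_\infty$ is annihilated, as a distribution, by a divergence-free vector field. Its horizontal part is $v_i$, and its vertical part over $z$ is the right-invariant field $(Dv_i(z),e_i(z))$ on $L$. The horizontal part annihilates $f_\infty$, which does not depend on $z$. Hence $f(z_0,\cdot)$ is annihilated by each $(Dv_i(0),e_i(0))$.

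These elements of the Lie algebra of $L$ are within $O(\eta)$ of the linear parts of the $X_i$. So they span it when $\eta$ is small. Since $L$ is connected, $f(z_0,\cdot)$ is constant.
\end{proof}

From now on $\eta$ and $\delta_0$ are fixed.

\section{Representations with a trivial handle}\label{sec:handle}

\subsection{The base point}
Write $S$ as the connected sum of a surface $S'$ of genus $g-1$ and a torus, so that
$$\pi=\langle a_1,b_1,\dots,a_{g-1},b_{g-1},a,b\mid[a_1,b_1]\cdots[a_{g-1},b_{g-1}][a,b]\rangle .$$
Let $F$ be the free group on the $a_i$ and $b_i$, and let $\pi'=\pi_1(S')$.

There is a representation $\rho':\pi'\to K$ of the given type with dense image. Indeed, choose $\rho'(a_1)$ and $\rho'(b_1)$ generating a dense subgroup. This is enough when $K$ is abelian. Otherwise $g\geq3$. Every element of the universal cover of $[K,K]$ is a commutator \cite{goto}, so we can choose $\rho'(a_2)$ and $\rho'(b_2)$ to obtain any type, and send the other generators to $1$.

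For $k\in K$, let $\rho_k\in\Rep$ agree with $\rho'$ on $F$, with $\rho_k(a)=1$ and $\rho_k(b)=k$. Our base point $\rho_1$ is the case $k=1$.

A cocycle for $\rho_1$ consists of a cocycle for $\rho'$ and arbitrary values $x$ on $a$ and $y$ on $b$. Coboundaries have $x=y=0$. Thus
$$E=E'\oplus V\oplus V,\qquad E'=H^1(\pi';V_{\rho'}).$$
With a suitable sign convention, and with $\omega'$ the cup product on $S'$,
\begin{equation}\label{eq:form}
\omega\bigl((u,x,y),(u',x',y')\bigr)=\omega'(u,u')+\langle x,y'\rangle-\langle y,x'\rangle .
\end{equation}

Let $\jmath\in\A$ be supported in the last handle and act on its homology by a quarter turn, and let $\iota=\jmath^2$. Both fix $\rho_1$, and we may assume that they act on $E$ by
$$\jmath(u,x,y)=(u,y,-x),\qquad\iota(u,x,y)=(u,-x,-y).$$

\subsection{Short words with prescribed periods}
Identify $E'$ with a $D$-linear complement of the coboundaries in $Z^1(\pi';V)$. Let $U$ be the space of $D$-linear maps $E'\to V$. The group $K$ acts on $U$ through $V$, and $U^K=0$. For $w\in F$ define $\ell_w\in U$ by $\ell_w(u)=u(w)$. Then
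$$\Theta:F\longrightarrow K\ltimes U,\qquad \Theta(w)=(\rho'(w),\ell_w)$$
is a homomorphism.

\begin{lemma}\label{lem:dense}
The image of $\Theta$ is dense.
\end{lemma}

\begin{proof}
Let $\Lambda$ be its closure. The closed subgroup $\Lambda\cap U$ is invariant under $\rho'(F)$, hence under $K$. Its identity component $U'$ is a subrepresentation. The discrete group $(\Lambda\cap U)/U'$ is fixed pointwise by the connected group $K$, so it is trivial. Therefore $\bar\Lambda=\Lambda/U'$ is a closed subgroup of $K\ltimes(U/U')$ which injects into $K$. We must show that $U'=U$.

We first show that $\bar\Lambda$ fixes a point of the affine space $U/U'$. Its Lie algebra maps isomorphically onto an ideal of $\kk$. The group $\bar\Lambda$ is closed in an amenable group, so its group of components is amenable. If the ideal did not contain $\kk_j$, this group of components would map densely into $K_j$, contrary to the Tits alternative \cite{tits}. So $\bar\Lambda$ has a compact connected normal subgroup mapping onto $[K,K]$, with abelian quotient.

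The fixed points of this compact subgroup form a nonempty affine subspace. On it $\bar\Lambda$ acts by commuting isometries whose linear parts have no common nonzero fixed vector. Such isometries have a common fixed point.

Suppose now that $U'\neq U$. Then some nonzero $K$-map $U\to V_i$ vanishes on $U'$. By Schur's lemma it is evaluation at a nonzero $u\in E'_i$. The fixed point shows that $w\mapsto u(w)$ is a coboundary, which is absurd.
\end{proof}

\begin{lemma}\label{lem:words}
There is a dense subset $U^\circ\subset U$ with the following property. For $\ell\in U^\circ$ and $\xi\in\kk'$ there are words $w_r\in[F,F]$, of length $(\log1/r)^{O(1)}$, such that
$$\rho'(w_r)=\exp(r\xi)+O(r^2),\qquad\ell_{w_r}=\ell+O(r^2)\qquad(r\to0).$$
\end{lemma}

\begin{proof}
Write $U=U_0\oplus U_1$, where $U_0$ is the fixed space of $[K,K]$ and $U_1$ is its invariant complement. The group $G_1=[K,K]\ltimes U_1$ has perfect Lie algebra. The first two derived groups of $K\ltimes U$ are $U_0\times G_1$ and $G_1$. By Lemma \ref{lem:dense}, the first two derived groups of $F$ have dense images in them. Let $U^\circ$ be the set of $\ell$ whose $U_0$-component is that of some element of $\Theta([F,F])$.

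After multiplying by a fixed word, it is enough to approximate any element of a fixed compact neighborhood of $1$ in $G_1$ by a short word in the second derived group. This is the Solovay--Kitaev argument \cite{dawnie,kuperberg}, which we recall.

Suppose that words of length $n$ give precision $\varepsilon$. Then the remaining error is $\exp X$ with $X=O(\varepsilon)$. Write $X$ as a sum of boundedly many brackets $[Y,Y']$, with $Y$ and $Y'$ of size $O(\varepsilon^{1/2})$. Approximate $\exp Y$ and $\exp Y'$ within $\varepsilon$ and multiply the commutators. The result is $\exp X+O(\varepsilon^{3/2})$. So words of length $O(n)$ give precision $O(\varepsilon^{3/2})$. Density lets us start with $\varepsilon$ as small as we wish, and $O(\log\log1/r)$ steps give precision $r^2$.
\end{proof}

\subsection{Handle slides}
Cut $S$ along $a$, to obtain $S'$ with two discs removed. Place the base point on the boundary of one disc, and push the other disc around a generator $e$ of $F$. After regluing we obtain an automorphism $\sigma_e\in\A$. For a word $w$ of length $n$, composing $n$ of the $\sigma_e^{\pm1}$ gives $\sigma_w\in\A$ such that
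\begin{equation}\label{eq:slide}
\sigma_w(a)=a,\qquad\sigma_w(b)\equiv wb,\qquad\sigma_w(e')\equiv e'\quad(e'\in F),
\end{equation}
where $\equiv$ means equality modulo the normal closure of $a$. Automorphisms act on representations and cocycles by precomposition, and we denote the induced maps by the same letters. Thus $\sigma_w$ sends $\rho_k$ to $\rho_{\rho'(w)k}$.

Let $N\subset\Hom(\pi,K\ltimes V)$ be the analytic vector bundle of cocycles over $\Rep$. The slides preserve the compact subset $\mathcal K=\{\rho_k:k\in K\}$ of its zero section. Choose a complexification of $N$ near $\mathcal K$, and a metric on it.

\begin{lemma}\label{lem:distortion}
There is a constant $C$ with the following property. A composition of at most $n$ of the $\sigma_e^{\pm1}$ extends holomorphically to the complex ball of radius $C^{-1}n^{-5}$ about any point of $\mathcal K$. On this ball it multiplies distances to the center by at most $Cn^2$.
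\end{lemma}

\begin{proof}
A tangent vector to $N$ at $\rho_k$ is a cocycle $u$ with values in $\kk\oplus V$. We measure it by its values on the generators. By \eqref{eq:slide}, one slide $\sigma_e^{\pm1}$ leaves $u(a)$ unchanged. It changes the value on each generator of $F$ by $O(|u(a)|)$. It applies an isometry to $u(b)$, and adds $O(|u(e)|+|u(a)|)$. Hence a composition of at most $n$ slides has derivative of norm at most $C_0n^2$ along $\mathcal K$.

Now follow a complex point at distance $\varepsilon_0$ from a point of $\mathcal K$, using a fixed finite atlas. Let $\varepsilon_j$ be the distance between their images after $j$ slides. Each slide differs from its linearization by a quadratic term. Therefore, as long as the distances remain small,
$$\varepsilon_j\leq C_1n^2\Bigl(\varepsilon_0+\sum_{i<j}\varepsilon_i^2\Bigr).$$
If $4C_1^2n^5\varepsilon_0\leq1$, induction gives $\varepsilon_j\leq2C_1n^2\varepsilon_0$ for all $j\leq n$. Taking $C$ large keeps all these points in the domain of the holomorphic extensions.
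\end{proof}

\section{Affine limits of mapping classes}\label{sec:limits}

Let $\theta_r$ be elements of the Torelli group, defined for small $r>0$, with local expressions $(\varphi_r,c_r)$ as in \eqref{eq:local}. We say that they have the \emph{affine limit} $\gamma\in\mathbb G$ if two conditions hold for every $R$. First, for $r$ small, $(\varphi_r,c_r)$ extends holomorphically to a neighborhood of $\{t=0,\ |z|\leq Rr\}$. Second, the rescaled pair
$$\bigl(r^{-1}\varphi_r(rz),\ c_r(0,rz)\bigr)$$
converges to $\gamma$ uniformly on $B_R$ as $r\to0$. The affine limits form a subgroup $\G$ of $\mathbb G$. It is normalized by the linear map $\jmath$.

\subsection{Limits of slides}
For $\ell\in U$ define $\ell^\sharp:V\to E'$ by
$$\omega'(u,\ell^\sharp x)=\langle x,\ell u\rangle,$$
and put
$$A_\ell(u,x,y)=(\ell^\sharp x,\ 0,\ \ell u).$$
By \eqref{eq:form}, $A_\ell$ belongs to the Lie algebra of $H$.

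\begin{lemma}\label{lem:limit}
Let $\ell\in U^\circ$ and $\xi\in\kk'$. Then $\G$ contains the image of the element of $H\ltimes W$ with linear part $\exp(2A_\ell)$ and translation part $(0,0,2\xi)$.
\end{lemma}

\begin{proof}
Let $w_r$ be given by Lemma \ref{lem:words}, and put $\sigma=\sigma_{w_r}$. We write $O^*(\cdot)$ for a bound which holds up to a power of $\log1/r$.

Both $\sigma$ and $\sigma^{-1}$ move $\rho_1$ by $O(r)$. Their local expressions $(\varphi,c)$ are read off from their action on $N$, by composing on both sides with fixed analytic maps defined near $\rho_1$. Using a local section of $\Rep\to M$, we obtain in this way a lift of $c$ to $H_{p+1}\times\dots\times H_q$. We work with this lift. By Lemma \ref{lem:distortion}, these maps are holomorphic and bounded by $O^*(1)$ on a ball of radius $(\log 1/r)^{-O(1)}$. They preserve the slice $t=0$, because $w_r\in[F,F]$.

By Cauchy's estimates, each rescaled pair differs from its affine part at the origin by $O^*(r^{1/2})$ on the ball $|z|\leq r^{-1/4}$. The same holds for the fixed automorphisms $\iota^{\pm1}$.

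We compute the affine part of $\sigma$. It sends $\rho_1$ to $\rho_k$, where $k=\exp(r\xi)+O(r^2)$. So the rescaled translation part is $(0,0,\xi)+O(r)$.

The linear part is the induced map $E\to E_{\rho_k}$, read in our trivialization. Let $u$ be a cocycle for $\rho_1$, with $u(a)=x$ and $u(b)=y$. By \eqref{eq:slide}, the cocycle $u\circ\sigma$ takes the value $x$ on $a$. Up to terms linear in $x$ with coefficients $O^*(1)$, it agrees with $u$ on the generators of $F$ and takes the value $u(w_r)+ky$ on $b$. Since $k=1+O(r)$, the linear part is, up to $O^*(r)$, of the form
$$(u,x,y)\longmapsto(u+N_rx,\ x,\ y+\ell u+M_rx),$$
with $N_r$ and $M_r$ of size $O^*(1)$. The linear part is symplectic. Pairing the images of $(u,0,0)$ and $(0,x,0)$ therefore gives $N_r=\ell^\sharp+O^*(r)$. So up to $O^*(r)$, the affine part of $\sigma$ is
$$s_r(u,x,y)=(u+\ell^\sharp x,\ x,\ y+\ell u+M_rx+\xi).$$

The term $M_r$ may be unbounded, but it disappears in the commutator with $\iota$. Indeed,
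$$\iota s_r^{-1}\iota^{-1}(u,x,y)=(u+\ell^\sharp x,\ x,\ y+\ell u+\ell\ell^\sharp x-M_rx+\xi),$$
and hence
$$s_r\iota s_r^{-1}\iota^{-1}(u,x,y)=(u+2\ell^\sharp x,\ x,\ y+2\ell u+2\ell\ell^\sharp x+2\xi).$$
This is the element in the statement. The four affine factors have size $O^*(1)$. So on a fixed ball, the rescaled pair of $\theta_r=\sigma\iota\sigma^{-1}\iota^{-1}$ differs from this element by $O^*(r^{1/2})$.

It remains to check that $\theta_r$ is in the Torelli group. On $H_1(S;\mathbb Z)$, the automorphism $\sigma$ changes each generator by a multiple of $[a]$, because $[w_r]=0$. As it preserves the intersection form, it acts as a power of the transvection along $[a]$. This commutes with the action of $\iota$.
\end{proof}

\subsection{Density of the limits}

\begin{proposition}\label{prop:limits}
In the cases of Theorem \ref{thm:frames}, $\G$ is dense in $\mathbb G$.
\end{proposition}

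\begin{proof}
Suppose first that $g\geq3$. By Lemma \ref{lem:limit}, the Lie algebra of the closure of $\G$ contains the images of all the $A_\ell$ and $\jmath A_\ell\jmath^{-1}$, and the translations $(0,0,\xi)$.

Fix $i$, and let $\hh$ be the Lie algebra of $H_i$. The element $(u,x,y)\mapsto(0,-x,y)$ gives a grading $\hh=\hh_{-2}\oplus\dots\oplus\hh_2$. Here $\hh_1$ consists of the $A_\ell$ with $\ell:E'_i\to V_i$, and $\hh_{-1}=\jmath\hh_1\jmath^{-1}$. The space $\hh_2$ consists of the maps $(u,x,y)\mapsto(0,0,Bx)$ with $B$ self-adjoint and $D_i$-linear.

The bracket $[A_{\ell_1},A_{\ell_2}]$ corresponds to
$$B=\ell_1\ell_2^\sharp-\ell_2\ell_1^\sharp=\ell_1\ell_2^\sharp+(\ell_1\ell_2^\sharp)^* .$$
Since $E'_i\neq0$, the maps $\ell_1\ell_2^\sharp$ span $\End_{D_i}(V_i)$. Thus $[\hh_1,\hh_1]=\hh_2$, and likewise in negative degree. So the subalgebra generated by $\hh_{\pm1}$ contains $\hh_{\pm2}$. It is normalized by $\hh_0$, hence it is an ideal. It is not central, so it contains $[\hh,\hh]$.

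The closure of $\G$ therefore contains $H_1\times\dots\times H_p\times L_2$. It also contains a line of translations in each irreducible summand $E_j$ of $W$. So it is all of $\mathbb G$.

Now let $g=2$, $K=\SO(2)$ and $V=\C$. Then $W=0$, $E=V\oplus V$ and $\mathbb G=\mathrm{PU}(1,1)$. For $w\in F$, the element $[a,\sigma_w(b)]=\sigma_w([a,b])$ represents a separating simple closed curve in the kernel of $\rho_1$. The class $(x,y)$ has period $(1-\rho'(w))x$ along it. The Dehn twist about this curve lies in the Torelli group and fixes $\rho_1$. By the Picard--Lefschetz formula it acts on $E$ by
$$(x,y)\longmapsto\bigl(x,\ y\pm|1-\rho'(w)|^2x\bigr).$$
This map belongs to $\G$, as the limit of a constant family. The numbers $|1-\rho'(w)|^2$ are dense in $[0,4]$. So the closure of $\G$ contains a unipotent one-parameter group and its conjugate by $\jmath$. These two groups generate $\mathrm{PU}(1,1)$.
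\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Frames}

\begin{proof}[Proof of Proposition \ref{prop:Q}]
Let $f$ be a bounded invariant Borel function on $Q$. As $\Gamma$ is countable, we may suppose that $f$ is invariant at every point.

Take $\delta\leq\delta_0$ so small that $\|\exp(\delta X_i)-1-\delta X_i\|_1<\eta\delta/4$ for all $i$. By Proposition \ref{prop:limits}, we can find a scale $r$ and elements of the Torelli group whose rescaled pairs $\Phi_i$ at $t=0$ satisfy
$$\|\Phi_i-1-\delta X_i\|_1<\eta\delta/2 .$$
These elements preserve $t$, and their local expressions depend continuously on it. So for all $t$ near $0$, the function $(z,h)\mapsto f(t,rz,h)$, extended by zero outside the chart, has property $(\mathrm P_\delta)$.

By Proposition \ref{prop:criterion}, $f$ is essentially constant on the fibers of $Q$ over a subset of $M$ of positive measure. The set of points of $M$ with this property is invariant. By Proposition \ref{prop:px} it has full measure. So $f$ descends to $M$, and it is constant by Proposition \ref{prop:px} again.
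\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frames}]
We may assume that the invariant function $f$ on $P$ is bounded. For a character $\chi$ of the compact abelian group $Z(H)$, let $f_\chi$ be the corresponding Fourier component of $f$. It is again invariant under $\A\times K$.

The function $|f_\chi|$ descends to $Q$, so it is constant. Suppose that it is not zero. For $h\in H$, the function $p\mapsto f_\chi(ph)/f_\chi(p)$ is invariant and descends to $Q$, so it is a constant $\psi(h)$. Then $\psi$ is a homomorphism $H\to\C^*$, and it is trivial on $[H,H]$. Thus every $f_\chi$ is invariant under $[H,H]$, and so is $f$.
\end{proof}

\subsection{Representations into $K\ltimes V$}\label{sec:vectors}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Now let $V=\bigoplus V_i^{m_i}$. Modulo conjugation by translations, a representation with linear part $\rho\in\Rep$ is a collection of tuples
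$$(u_{i,1},\dots,u_{i,m_i})\in E_{i,\rho}^{m_i}.$$
A nontrivial $D_i$-linear relation among these classes is the same as a nonzero $K$-map $V\to V_i$ which kills $[u]$. So the representation is regular exactly when each tuple is linearly independent over $D_i$.

Invariant symmetric forms vanish on $u\cup u$. Hence $\Omega$ is equivalent to the collection of numbers $\omega(u_{i,\alpha},d\,u_{i,\beta})$ with $d\in D_i$, that is, to the Gram matrices of the tuples.

Let $\mathcal O\subset\bigoplus E_i^{m_i}$ be the set of independent tuples with the prescribed Gram matrices. It is nonempty, because $m_i$ is at most the Witt index $n_i$. By Witt's extension theorem it is a single orbit $H\cdot e$. Thus $p\mapsto p(e)$ is an equivariant surjective submersion from $P$ onto the manifold of regular representations of type $\tau$ and volume $\Omega$, taken modulo translations.

We claim that $H=[H,H]\cdot\mathrm{Stab}(e)$. Only the factors $\mathrm U(n_i,n_i)$ need an argument. Since $m_i<n_i$, the orthogonal complement of the $i$-th tuple has dimension greater than $n_i$. So it contains a non-isotropic vector. The complex reflections in this vector fix the tuple and realize every determinant. This proves the claim.

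A $\Gamma$-invariant function on $\X_{\tau,\Omega}(K\ltimes V)$ lifts to an invariant function on $P$ which is also invariant under $\mathrm{Stab}(e)$. By Theorem \ref{thm:frames} and the claim, it is invariant under $H$. So it descends to $M$, where it is constant by Proposition \ref{prop:px}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euclid}]
For $n\geq3$, the representation $\R^n$ of $\SO(n)$ is irreducible and has no nonzero invariant alternating bilinear form. The type is the second Stiefel--Whitney class. So part (2) is a case of Theorem \ref{thm:general}.

For $n=2$ there is only one type, and the volume is a real number. A representation is regular exactly when its linear part is nontrivial and it fixes no point, that is, when it is non-abelian. Here $H=\mathrm U(g-1,g-1)$. The group $K$ acts trivially on $\Rep$, and it acts on $P$ as the center of $H$. By Theorem \ref{thm:frames}, an invariant function on $P$ is therefore invariant under $[H,H]\cdot Z(H)=H$, for every $g\geq2$. So it is constant by Proposition \ref{prop:px}. Finally, $H$ is transitive on the nonzero vectors of $E$ of any given volume, and we conclude as above.
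\end{proof}

\end{document}
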